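\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cX}{\mathcal X}
\newcommand{\hth}{\hat\theta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\bc}{^{\mathrm{bc}}}
\newcommand{\bcc}{^{\mathrm{bcc}}}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pr}{pr}

\title{\bf A short proof of third-order bias correction by the double bootstrap
with one inner resample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chang and Hall that double-bootstrap
correction of a smooth function of means has bias $O(n^{-3})$, and asymptotically
normal simulation error of order $(nB)^{-1/2}$, even when each of the $B$ outer
resamples is resampled only once. No coefficient in a bias expansion is calculated.
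Instead we use the fact that five draws from a sample of size $n$ come from distinct
positions with probability $1-O(n^{-1})$, and that on this event they are distributed
like the first five members of that sample. One argument covers the one-sample and
several-sample models, under the original assumptions.
\end{abstract}

\noindent{\bf Keywords:} Bias correction; Double bootstrap; Exchangeability;
Finite difference; Monte Carlo error; Warp-speed bootstrap.

\section{Introduction}

The cost of the double bootstrap falls sharply if each outer resample is resampled
just once. This shortcut was developed for tests and confidence intervals by White
(2000), Davidson and MacKinnon (2007) and Giacomini et al.\ (2013), and a fast iterated
bootstrap for bias was considered by Ouysse (2013). The main theorem of Chang and Hall
(2015), their Theorem~1, justifies the shortcut for correcting the bias of a smooth
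function of means. That theorem is our subject. Their separate, negative result on
confidence intervals is not treated here.

A proof has to answer two questions: (i)~why do the terms of orders $n^{-1}$ and
$n^{-2}$ disappear from the bias, and (ii)~how is the simulation error distributed?
For~(i), Chang and Hall expand the function to fifth order about the population mean,
the sample mean and the resample mean. They calculate two bias coefficients at each
level, expand the expectations of the estimated coefficients, and verify that the
results cancel. We answer~(i) with a single expansion about the population mean, whose
coefficients play no role, and a bound on the probability of a tie among five random
indices. A linear approximation then answers~(ii).

That each bootstrap iteration gains a factor $n^{-1}$ in bias is classical; see Hall
and Martin (1988) and Hall (1992). Repeated resampling was treated as a Markov chain by
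Chan and Lee (2001). The representation of the remaining bias as a higher-order
difference along the chain is used by Jiao and Han (2020) for binomial data, and by
Koltchinskii and Zhilova (2021) for normal data. The work closest to ours is that of
Sch\"afer (2024). He observes that resampling acts linearly on moment polynomials,
identifies its matrix through M\"obius inversion on the lattice of set partitions, and
deduces geometric decay of the bias under iteration. He passes to band-limited
functionals by polynomial approximation. For one sample, our Lemma~1 is a version of
his polynomial bound, and we do not claim that bound as new.

What we add is a direct proof of the lemma, by relabelling observations, and a short
passage from it to the whole of Chang and Hall's theorem with only six derivatives and
six moments. The relabelling needs neither the partition lattice nor the entries of a
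matrix, and is the same for any number of samples. It draws on two old ideas: writing a
product of means as the mean of a product of independent observations (Halmos, 1946),
and following the ancestors of a few individuals, rather than the whole population, in
the Wright--Fisher model (Kingman, 1982).

\section{Model and methodology for bias correction}

\subsection{Model}

The dataset $\cX$ consists of a fixed number, $m$, of independent samples. Sample $g$
comprises independent and identically distributed $p_g$-vectors
$X_{g1},\ldots,X_{gn_g}$, whose distribution does not depend on $n$ and has mean
$\mu_g$. Each ratio $n_g/n$ stays between two positive constants as $n\to\infty$. Put
$p=\sum_g p_g$, stack the population means into a $p$-vector $\mu$, and stack the
sample means into a $p$-vector $\bar X$. The coordinates belonging to sample $g$ will be
called block~$g$. We estimate $\theta=f(\mu)$ by $\hth=f(\bar X)$, where
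$f:\mathbb R^p\to\mathbb R$ is known.

Chang and Hall's model~(i) is the case $m=1$, $n_1=n$. Their model~(ii) is the case
$m=p$, with scalar observations.

\subsection{Bias correction}

To resample a dataset is to draw $n_g$ times, uniformly and with replacement, from its
$g$th sample, independently for each $g$. Draw $B$ independent resamples $\cX_b^*$ from
$\cX$, and then $C$ independent resamples $\cX_{bc}^{**}$ from each $\cX_b^*$. Denote
their mean vectors by $\bar X_b^*$ and $\bar X_{bc}^{**}$, and put
$\hth_b^*=f(\bar X_b^*)$ and $\hth_{bc}^{**}=f(\bar X_{bc}^{**})$. The single- and
double-bootstrap estimators are
\begin{equation}\label{eq:est}
\tth\bc=\frac1B\sum_{b=1}^B\big(2\hth-\hth_b^*\big),\qquad
\tth\bcc=\frac1B\sum_{b=1}^B
\bigg(3\hth-3\hth_b^*+\frac1C\sum_{c=1}^C\hth_{bc}^{**}\bigg).
\end{equation}
We allow $C=\infty$, in which case an average over $c$ means expectation given $\cX$ and
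$\cX_b^*$, and $C^{-1}=0$ elsewhere. A formula from which the superscripts bc and bcc
are omitted applies to both estimators. Write
\begin{equation}\label{eq:UV}
\tth=U+V,\qquad U=E(\tth\mid\cX).
\end{equation}
Thus $U$ is the ideal estimator, corresponding to $B=C=\infty$, and $V$ is the
simulation error.

\subsection{Successive resamples}

Put $\cX_1=\cX$, and for $k\ge1$ let $\cX_{k+1}$ be a resample of $\cX_k$. Let $M_k$ be
the mean vector of $\cX_k$, and put $M_0=\mu$. Conditioning on $\cX_0$ will mean no
conditioning. Three properties hold for every $k\ge0$.
\begin{itemize}
\item[(P1)] Given $\cX_k$, the observations in $\cX_{k+1}$ are independent, and those in
sample $g$ are identically distributed with mean equal to block $g$ of $M_k$.
\item[(P2)] The distribution of $\cX_{k+1}$ is unchanged by permuting observations
within samples.
\item[(P3)] Each observation in sample $g$ of $\cX_{k+1}$ is unconditionally distributed
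as $X_{g1}$.
\end{itemize}
The first holds by construction and implies the second. The third holds because each
observation is a copy of some $X_{gi}$, with $i$ chosen independently of $\cX$.

\section{Theoretical properties}

We use the regularity condition of Chang and Hall:
\begin{equation}\label{eq:cond}
\begin{minipage}[c]{.86\linewidth}
$f$ and its partial derivatives of orders up to six exist and are bounded, and
$E|X_{g1}|^6<\infty$ for each $g$.
\end{minipage}
\end{equation}
Let $a$ be the gradient of $f$ at $\mu$, with blocks $a_g$, and define
\[
Y_{gi}=a_g^\T(X_{gi}-\mu_g),\qquad v_g=E(Y_{g1}^2),\qquad
\tau^2=\sum_{g=1}^m v_g,\qquad \tau_n^2=\sum_{g=1}^m\frac n{n_g}\,v_g .
\]
The sequence $\tau_n$ is bounded, is bounded away from zero if $\tau>0$, and equals
$\tau$ in model~(i). Put $\kappa\bc=1$ and $\kappa\bcc=4+C^{-1}$, and let $\Phi$ be the
standard normal distribution function.

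\begin{theorem}[Chang and Hall]
Assume the model of section~2.1 and condition \eqref{eq:cond}. Let $B=B(n)\to\infty$,
and let $C=C(n)\in\{1,2,\ldots,\infty\}$ be arbitrary. Then, as $n\to\infty$:
\begin{itemize}
\item[\rm(a)] $U$ is a function of $\cX$ only, $E(V\mid\cX)=0$, and
\begin{equation}\label{eq:bias}
E(U\bc)=\theta+O(n^{-2}),\qquad E(U\bcc)=\theta+O(n^{-3}).
\end{equation}
\item[\rm(b)] $U=\hth+O_p(n^{-1})$, so that $n^{1/2}(U-\theta)$ and
$n^{1/2}(\hth-\theta)$ have the same limiting distributions.
\item[\rm(c)] $n\var(U)=\tau_n^2+o(1)$, and if $\tau>0$ then
$n^{1/2}(U-\theta)/\tau_n$ converges in distribution to $N(0,1)$.
\item[\rm(d)] The conditional and unconditional variances of $V$ satisfy
\begin{equation}\label{eq:var}
E\,\big|nB\var(V\mid\cX)-\kappa\,\tau_n^2\big|\to0,\qquad
nB\var(V)-\kappa\,\tau_n^2\to0 .
\end{equation}
If $\tau>0$ then $V$ is asymptotically normal conditional on $\cX$; indeed,
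\begin{equation}\label{eq:clt}
\sup_x\big|\pr\{V\le x\var(V\mid\cX)^{1/2}\mid\cX\}-\Phi(x)\big|=O_p(B^{-1/2}).
\end{equation}
\end{itemize}
\end{theorem}

Two points in the original statement need comment. First, variances of exact size
$(nB)^{-1}$ require $\tau>0$, a condition left implicit there. If $\tau=0$ then (a),
(c) and (d) show that $n^{1/2}(U-\theta)$ and $(nB)^{1/2}V$ tend to zero in mean square,
so the normal limits hold with variance zero.

Secondly, the original part~(d) says that a ratio of variances tends to~1 when
$C\to\infty$. For $\tau>0$, \eqref{eq:var} gives
\[
\frac{\var(V\bcc\mid\cX)}{\var(V\bcc_\infty\mid\cX)}=1+\frac1{4C}+o_p(1),\qquad
\frac{\var(V\bcc\mid\cX)}{\var(V\bc\mid\cX)}=4+\frac1C+o_p(1),
\]
where $V\bcc_\infty$ is the error when $C=\infty$. The assertion is therefore true of
the first ratio, which is the comparison described in section~2.4 of Chang and Hall
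(2015). It cannot be read as referring to the second, which tends to~4, as their own
variance formulae confirm.

\section{Conclusion and discussion}

The proof, given in full in Appendix~A, identifies the source of the factor $n^{-1}$
gained by each iteration: it is the probability that two of a fixed number of draws
coincide. Since nothing is cancelled by hand, higher orders need no further work. For
fixed $r\ge2$, the $(r-1)$-fold iterated bootstrap estimator is
$\sum_{k=1}^r(-1)^{k-1}\binom rk E\{f(M_k)\mid\cX\}$. If \eqref{eq:cond} holds with $2r$
in place of six, then section~A.2, read with $2r$th moments and a Taylor polynomial of
degree $2r-1$, shows that its bias is $O(n^{-r})$.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Proof of Theorem 1}

Write $\|\xi\|_s=(E|\xi|^s)^{1/s}$, and let $K$ denote a constant that does not depend
on $n$, $B$ or $C$. For a function $q$ on $\mathbb R^p$, put
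\[
\Delta_r(q)=\sum_{k=0}^r(-1)^k\binom rk E\,q(M_k).
\]
By \eqref{eq:est} and \eqref{eq:UV},
\begin{equation}\label{eq:diff}
\theta-E(U\bc)=\Delta_2(f),\qquad \theta-E(U\bcc)=\Delta_3(f).
\end{equation}

\subsection{Polynomials}

\begin{lemma}
If $q$ is a fixed polynomial, and the data have finite moments up to its degree, then
$\Delta_r(q)=O(n^{-r})$ for each $r\ge1$.
\end{lemma}

\begin{proof}
Since $\Delta_r$ is linear and vanishes on constants, we may take
$q(x)=x_{j_1}\cdots x_{j_d}$ with $d\ge1$. Let $n$ be so large that every $n_g\ge d$.
Let $Z_k$ be the $p\times d$ matrix whose $s$th column stacks the $s$th observations of
the $m$ samples in $\cX_k$, and put $Q(z)=z_{j_11}\cdots z_{j_dd}$. By (P1), given
$\cX_k$ the columns of $Z_{k+1}$ are independent with mean $M_k$. Hence
\begin{equation}\label{eq:polar}
E\,q(M_k)=E\,Q(Z_{k+1})\qquad(k\ge0).
\end{equation}

Fix $k\ge1$. For $s\le d$, let $J_{gs}$ be the position in sample $g$ of $\cX_k$ that is
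selected at the $s$th draw when forming $\cX_{k+1}$, and let
\[
\pi_g(s)=\min\{t:J_{gt}=J_{gs}\}.
\]
For example, positions $(17,4,17,9,2)$ give $\pi_g=(1,2,1,4,5)$. Write $z^\pi$ for the
matrix that has, in block $g$ of column $s$, block $g$ of column $\pi_g(s)$ of $z$.
Condition on the positions $J_{gs}$, which are independent of $\cX_k$. As
$J_{gs}=J_{gt}$ exactly when $\pi_g(s)=\pi_g(t)$, some permutation of
$\{1,\ldots,n_g\}$ takes $J_{gs}$ to $\pi_g(s)$ for all $s\le d$. So by (P2), $Z_{k+1}$
is distributed as $Z_k^\pi$. Averaging over the positions gives, for every homogeneous
polynomial $h$ of degree $d$,
\begin{equation}\label{eq:T}
E\,h(Z_{k+1})=E\,(Th)(Z_k),\qquad\text{where }(Th)(z)=E\,h(z^\pi).
\end{equation}
The distribution of $\pi$, and hence the linear operator $T$, does not depend on $k$.

Let $\|h\|$ be the sum of the absolute values of the coefficients of $h$. Substituting
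$z^\pi$ for $z$ turns each monomial into a monomial of the same degree. Thus $Th$ is
again homogeneous of degree $d$, and the substitution does not increase $\|h\|$.
Moreover $z^\pi=z$ unless $J_{gs}=J_{gt}$ for some $g$ and some $s<t$, an event of
probability $\varepsilon\le\binom d2\sum_g n_g^{-1}=O(n^{-1})$. Therefore
\begin{equation}\label{eq:tie}
\|(I-T)h\|\le2\varepsilon\,\|h\|,
\end{equation}
where $I$ is the identity. By \eqref{eq:polar} and \eqref{eq:T},
$E\,q(M_k)=E\,(T^kQ)(Z_1)$, and by H\"older's inequality, $|E\,h(Z_1)|\le K\|h\|$. The
binomial theorem and \eqref{eq:tie} now give
\[
|\Delta_r(q)|=\big|E\,\{(I-T)^rQ\}(Z_1)\big|\le K(2\varepsilon)^r=O(n^{-r}).\qedhere
\]
\end{proof}

\subsection{Part (a)}

The mean $\bar\xi$ of $N$ independent copies of a centred variable $\xi$ satisfies
$E(\bar\xi^6)\le KN^{-3}E(\xi^6)$, with $K$ absolute. Indeed, in the expansion of the
sixth power of the sum, a term has zero mean if some index occurs just once, and each of
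the other $O(N^3)$ terms has mean at most $E(\xi^6)$. By (P1) this applies, conditional
on $\cX_k$, to each component of $M_{k+1}-M_k$. Centring multiplies a sixth moment by at
most $2^6$, so on taking expectations and using (P3) we get
$\|M_{k+1}-M_k\|_6=O(n^{-1/2})$. Hence
\begin{equation}\label{eq:mom}
\|M_k-\mu\|_6=O(n^{-1/2})\qquad\text{for each fixed }k.
\end{equation}

Let $q$ be the Taylor polynomial of $f$ about $\mu$ of degree five. By \eqref{eq:cond},
$|f(x)-q(x)|\le K|x-\mu|^6$ for all $x$. For $r=2$ and $r=3$, Lemma~1 and
\eqref{eq:mom} therefore give
\[
\Delta_r(f)=\Delta_r(q)+\Delta_r(f-q)=O(n^{-r})+O(n^{-3}).
\]
In view of \eqref{eq:diff}, this is \eqref{eq:bias}. The rest of (a) is immediate from
\eqref{eq:UV}.

\subsection{Parts (b)--(d)}

We use the Berry--Esseen inequality (Feller, 1971, section XVI.5): if $S$ is a finite
sum of independent centred variables $\xi_i$, and $0<\sigma^2=\var(S)<\infty$, then
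\begin{equation}\label{eq:BE}
\sup_x|\pr(S\le\sigma x)-\Phi(x)|\le6\,\sigma^{-3}\sum_iE|\xi_i|^3 .
\end{equation}

Since the second derivatives of $f$ are bounded, \eqref{eq:mom} implies that
\begin{equation}\label{eq:lin}
\|f(M_k)-\theta-a^\T(M_k-\mu)\|_3\le K\|M_k-\mu\|_6^2=O(n^{-1})\qquad(k=1,2,3).
\end{equation}
Let $W$ be the summand with $b=1$ in either formula at \eqref{eq:est}. Then
$U=E(W\mid\cX)$ and, given $\cX$, $V$ is the mean of $B$ independent copies of $W-U$.
Put $D=a^\T(\bar X_1^*-\bar X)$ and $D_c=a^\T(\bar X_{1c}^{**}-\bar X_1^*)$. Replacing
$f$ by its linear approximation in $W-\hth$ gives
\[
W=\hth+L+R,\qquad L\bc=-D,\qquad L\bcc=-2D+\frac1C\sum_{c=1}^CD_c .
\]
Here $E(L\mid\cX)=0$. By \eqref{eq:mom}, \eqref{eq:lin} and the fact that averaging does
not increase a norm, $\|L\|_3=O(n^{-1/2})$ and $\|R\|_3=O(n^{-1})$, uniformly in $C$.
Since $U-\hth=E(R\mid\cX)$,
\begin{equation}\label{eq:approx}
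\|U-\hth\|_3=O(n^{-1}),\qquad \|W-U-L\|_3=O(n^{-1}).
\end{equation}

The first bound proves (b). With \eqref{eq:lin} it also shows that $U-\theta$ is within
$O(n^{-1})$, in the norm $\|\cdot\|_3$, of $\sum_g\sum_iY_{gi}/n_g$. This sum has
variance $\tau_n^2/n$, and its terms are independent and centred, with third absolute
moments totalling $O(n^{-2})$. Part~(c) follows from \eqref{eq:BE}.

For (d), let $s_g^2$ be the empirical variance of $Y_{g1},\ldots,Y_{gn_g}$, with divisor
$n_g$. The formulae for the variance of a mean and for the mean of an empirical variance
give
\[
E(D^2\mid\cX)=\sum_g\frac{s_g^2}{n_g},\qquad
E(D_c^2\mid\cX)=\sum_g\Big(1-\frac1{n_g}\Big)\frac{s_g^2}{n_g}.
\]
Given $\cX$ and $\cX_1^*$, the variable $D$ is fixed and the $D_c$ are independent and
centred. Hence $D,D_1,D_2,\ldots$ are uncorrelated given $\cX$, and
\[
E\{(L\bcc)^2\mid\cX\}=4\,E(D^2\mid\cX)+C^{-1}E(D_1^2\mid\cX).
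\]
The law of large numbers in $L^1$ gives $E|s_g^2-v_g|\to0$. So for both estimators
$E\,|nE(L^2\mid\cX)-\kappa\tau_n^2|\to0$. Also, by \eqref{eq:approx} and the
Cauchy--Schwarz inequality,
\[
E\,\big|\var(W\mid\cX)-E(L^2\mid\cX)\big|
\le\|W-U-L\|_2\,\|W-U+L\|_2=O(n^{-3/2}).
\]
As $B\var(V\mid\cX)=\var(W\mid\cX)$ and $\var(V)=E\{\var(V\mid\cX)\}$, this proves
\eqref{eq:var}.

Finally, let $\tau>0$. By \eqref{eq:var}, $n\var(W\mid\cX)$ exceeds a positive constant
with probability tending to one. On that event \eqref{eq:BE}, applied conditional on
$\cX$, bounds the left-hand side of \eqref{eq:clt} by
\[
K\,B^{-1/2}\,n^{3/2}\,E(|W-U|^3\mid\cX).
\]
This has expectation $O(B^{-1/2})$, because $\|W-U\|_3=O(n^{-1/2})$ by
\eqref{eq:approx}. Markov's inequality gives \eqref{eq:clt}. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
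\item Chan, K. Y. F. and Lee, S. M. S. (2001). An exact iterated bootstrap algorithm for
small-sample bias reduction. \emph{Comput. Statist. Data Anal.} {\bf 36}, 1--13.
\item Chang, J. and Hall, P. (2015). Double-bootstrap methods that use a single
double-bootstrap simulation. \emph{Biometrika} {\bf 102}, 203--214. Our references are to
the text of arXiv:1408.6327.
\item Davidson, R. and MacKinnon, J. G. (2007). Improving the reliability of bootstrap
tests with the fast double bootstrap. \emph{Comput. Statist. Data Anal.} {\bf 51},
3259--3281.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. New York: Wiley.
\item Giacomini, R., Politis, D. N. and White, H. (2013). A warp-speed method for
conducting Monte Carlo experiments involving bootstrap estimators. \emph{Econometric
Theory} {\bf 29}, 567--589.
\item Hall, P. (1992). \emph{The Bootstrap and Edgeworth Expansion}. New York: Springer.
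\item Hall, P. and Martin, M. A. (1988). On bootstrap resampling and iteration.
\emph{Biometrika} {\bf 75}, 661--671.
\item Halmos, P. R. (1946). The theory of unbiased estimation. \emph{Ann. Math.
Statist.} {\bf 17}, 34--43.
\item Jiao, J. and Han, Y. (2020). Bias correction with jackknife, bootstrap, and Taylor
series. \emph{IEEE Trans. Inform. Theory} {\bf 66}, 4392--4418.
\item Kingman, J. F. C. (1982). On the genealogy of large populations. \emph{J. Appl.
Probab.} {\bf 19A}, 27--43.
\item Koltchinskii, V. and Zhilova, M. (2021). Estimation of smooth functionals in normal
models: bias reduction and asymptotic efficiency. \emph{Ann. Statist.} {\bf 49},
2577--2610.
\item Ouysse, R. (2013). A fast iterated bootstrap procedure for approximating the
small-sample bias. \emph{Comm. Statist. Simulation Comput.} {\bf 42}, 1472--1494.
\item Sch\"afer, F. (2024). M\"obius inversion and the iterated bootstrap.
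arXiv:2408.05826.
\item White, H. (2000). A reality check for data snooping. \emph{Econometrica} {\bf 68},
1097--1126.
\end{list}

\end{document}
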